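\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\NN{\mathbb{N}}
\def\FF{\mathcal{F}}
\def\LL{\mathcal{L}}
\def\KK{\mathcal{K}}
\def\ii{\mathrm{i}}
\def\ha{\mathsf{a}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title{\bf Resolvent expansions on hybrid manifolds\\ and the lengths of the segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We consider Laplace type operators on closed surfaces joined by segments.
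The known expansion of the trace of the squared resolvent is completed by exponential terms; for real-analytic metrics no non-degeneracy of the geodesics is needed.
For analytic surfaces other than projective planes we deduce that the spectrum determines the length of every segment and the spectrum of the union of the surfaces. This holds, in particular, when all gluing points carry the same boundary condition, and for generic boundary conditions.
The volumes of the individual surfaces are not determined.
For all smooth metrics and all local non-reducible boundary conditions we also find exactly which data the original expansion contains.
\end{abstract}

\section{Introduction}

The spectrum of a compact manifold is related to its closed geodesics by trace formulas \cite{CdV,DG}. On metric graphs the analogous formulas recover the edge lengths when these are rationally independent \cite{GS,KN}. In a space with pieces of both kinds, an edge and a closed geodesic may contribute to the trace formula at the same place. This paper is about telling the two contributions apart.

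A \emph{hybrid manifold} is a connected space $X$ made of closed connected Riemannian surfaces $M_1,\dots,M_m$ and of $n$ segments of lengths $l_1,\dots,l_n$. The $N=2n$ ends of the segments are attached to distinct \emph{gluing points} $q_1,\dots,q_N$ of $M=M_1\sqcup\dots\sqcup M_m$. A Laplace type operator $H$ on $X$ is specified by self-adjoint boundary conditions at these points \cite{ES,BG}. As in \cite{PRY}, the conditions are always local and non-reducible, that is, each end interacts with its own gluing point and with nothing else. We regard them as part of $X$. Up to a phase, the condition at $q_i$ is encoded by a function
\begin{equation}\label{g}
g_i(z)=\begin{cases}\kappa_i+\dfrac{\sigma_i}{z+h_i},& h_i\in\RR,\\[2mm] \kappa_i-\sigma_i z,& h_i=\infty,\end{cases}
\qquad \sigma_i>0,\quad \kappa_i\in\RR,
\end{equation}
see subsection \ref{ss-bc}. Here $h_i$ is a Robin parameter for the end of the segment, and $\sigma_i$ is the strength of the coupling.

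Put $R(z)=(H+z^2)^{-1}$. Building on the thesis \cite{Rog} (see also \cite{Tol}), Pankrashkin, Roganova and Yeganefar \cite{PRY} obtained the \emph{pseudoasymptotic expansion}
\begin{equation}\label{pry}
\Tr R^2(z)\sim\frac{\vol M}{4\pi z^2}+\frac{\sum_j l_j}{4z^3}+\sum_{k\ge4}\frac{c_k(\ln z^2)}{z^k},\qquad z\to+\infty,
\end{equation}
with rational functions $c_k$. For $h_i\notin\{0,\infty\}$ they read off from it the number of segments and the Euler characteristics of $M$ and $X$. They also treated the recovery of the boundary conditions, assuming the $h_i$ distinct and the heat invariants known. They left open whether one can find the separate lengths $l_j$ and the separate volumes $\vol M_i$. We are not aware of later work on this question.

The expansion \eqref{pry} depends on the lengths only through their sum, so it has to be refined. We call $X$ \emph{regular} if each of its surfaces is of one of two kinds:
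\begin{itemize}
\item[(a)] real-analytic, and not a projective plane;
\item[(b)] smooth, with all closed geodesics (iterates included) non-degenerate, and with no two gluing points, equal or not, conjugate along a geodesic.
\end{itemize}
An \emph{arc} is a non-constant geodesic of $M$ which starts and ends at gluing points. For $b>0$ put
\[
\Omega_b=\{z:\ \Im z>-b,\ \Re z>\ln|z|-b\}.
\]

\begin{theorem}\label{th1}
Let $X$ be regular. There are rational functions $c_{T,s}$, with $s\in\QQ$ and $T$ in a locally finite subset of $[0,\infty)$, such that for all $C$ and $b$
\[
\Tr R^2(z)=\sum_{T+s\le C}c_{T,s}(\ln z^2)\,\frac{e^{-Tz}}{z^s}+O(|z|^{-C}),\qquad z\to\infty,\ z\in\Omega_b,
\]
the sum being finite. Each $T>0$ is the length of a closed geodesic or a sum of lengths of segments and arcs. The terms with $T=0$ form \eqref{pry}.
\end{theorem}

The terms with $T=0$ can be decoded completely, with no genericity assumption. Let $\ha_k(x)$ be the local heat invariants of $M$, let $\ha_k=\int_M\ha_k(x)\,dx$, and, with Euler's constant $\gamma$, define the formal series
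\begin{equation}\label{f}
f_i(z)=\frac1{4\pi}\Big(\ln4-2\gamma+\sum_{k\ge1}\frac{(k-1)!\,\ha_k(q_i)}{z^{2k}}\Big).
\end{equation}

\begin{theorem}\label{th2}
Two hybrid manifolds with arbitrary smooth metrics have the same expansion \eqref{pry} if and only if they have the same $\sum_jl_j$, the same $\ha_k$ for all $k$, the same multiset $\{h_i\}$ and the same multiset $\{f_i+g_i\}$.

In particular, \eqref{pry} always determines $n$, $\chi(M)$, $\chi(X)=\chi(M)-n$ and the multiset of triples $(|h_i|,\sigma_i,\kappa_i)$. If no two finite non-zero $h_i$ are opposite, it determines, up to order and phases, all boundary conditions together with the local heat invariants at the corresponding points.
\end{theorem}

Our main result uses the terms with $T>0$. We call $X$ \emph{non-resonant} if no non-empty sum of lengths of arcs lies in $\QQ l_1+\dots+\QQ l_n$. For a regular $X$ with given surfaces and gluing points, this excludes only countably many hyperplanes of vectors $(l_1,\dots,l_n)$.

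\begin{theorem}\label{th3}
Let $X$ and $X'$ be isospectral regular hybrid manifolds.
\begin{enumerate}
\item If all $h_i$ of $X$ are finite, then $X$ and $X'$ have the same set of segment lengths.
\item Assume one of the following conditions:
\begin{itemize}
\item[\rm(A)] on $X$, the equality $|h_i|=|h_k|$ implies $\sigma_i=\sigma_k$;
\item[\rm(B)] $X$ and $X'$ are non-resonant.
\end{itemize}
Then there is a bijection between the segments of $X$ and those of $X'$ which preserves the length and the unordered pair of Robin parameters.
\item If {\rm(A)} or {\rm(B)} holds and all surfaces are real-analytic, then $M$ and $M'$ are isospectral. In particular, $X$ and $X'$ contain the same number of surfaces.
\end{enumerate}
\end{theorem}

Condition (A) holds if one and the same boundary condition is used at all gluing points, and also if the $|h_i|$ are distinct. It allows the segments to have equal or commensurable lengths, and these may coincide with lengths of geodesics. Condition (B) allows all boundary conditions. For the volumes the answer is negative.

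\begin{theorem}\label{th4}
Impose any fixed non-reducible condition at all gluing points. There are two isospectral hybrid manifolds, each made of four flat tori and seven segments, whose tori have volumes $1,1,1,4$ and $1,2,2,2$ respectively. There is a similar pair made of hyperbolic surfaces of genera $2,2,2,5$ and $2,3,3,3$.
\end{theorem}

We do not know whether Theorem \ref{th3} holds without regularity, or whether parts 2 and 3 hold when (A) and (B) both fail.

The proof of Theorem \ref{th3} has three ingredients. Treating $\ln z^2$ as an independent variable separates the closed geodesics from the paths through gluing points (Lemma \ref{sep}). Geodesic loops at a point are then separated from segments because they never produce an integer power of $z$ with a non-zero real part of the coefficient (Lemma \ref{green}). Finally, the wave trace of an analytic surface is determined by its singular expansions (Lemma \ref{trace}).

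Several tools are borrowed. Resolvent traces along logarithmic curves are used in \cite{Z}, and integration over broken geodesics goes back to \cite{CdV}. Trace formulas for a point scatterer, without segments, are proved in \cite{Hil,Ueb}. Lemma \ref{trace} rests on the integration theorem of Cluckers and Miller \cite{CM}, and Theorem \ref{th4} is an application of Sunada's method \cite{Sun,Ber}.

\section{Laplace type operators on a hybrid manifold}

Throughout we write
\[
L=\ln z^2,\qquad \partial=\frac1{2z}\frac{d}{dz},\qquad\text{so that }\ \partial L=z^{-2}.
\]
Let $\Delta\ge0$ be the Laplacian of $M$, let $R_M(z)=(\Delta+z^2)^{-1}$, and let $G(x,y;z)$ be the kernel of $R_M(z)$. Put $F(x;z)=\lim_{y\to x}\big(G(x,y;z)+\frac1{2\pi}\ln d(x,y)\big)$. We denote by $Q(z)$ the $N\times N$ matrix with $Q_{ii}=F(q_i;z)$ and $Q_{ik}=G(q_i,q_k;z)$ for $i\ne k$.

\subsection{Boundary conditions}\label{ss-bc}

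We use the boundary triple of \cite[Section 2]{PRY}. A function in the maximal domain behaves on $M$ like $\frac{a_i}{2\pi}\ln\frac1{d(x,q_i)}+b_i+o(1)$ as $x\to q_i$. Let $u_i$ and $v_i$ be its value and its outward derivative at the end of the segment attached to $q_i$. The boundary maps are $\Gamma_1=(a,v)$ and $\Gamma_2=(b,u)$. A self-adjoint condition at $q_i$ is a two-dimensional subspace of $\CC^4$ on which the form
\[
(\bar a_ib_i'-\bar b_ia_i')+(\bar v_iu_i'-\bar u_iv_i')
\]
vanishes. It is \emph{reducible} if it is the sum of a line in the $(a_i,b_i)$-plane and a line in the $(v_i,u_i)$-plane.

\begin{lemma}\label{bc}
The non-reducible conditions are exactly those of the form
\begin{equation}\label{cond}
a_i=e^{\ii\vartheta_i}(\alpha_iu_i+\gamma_iv_i),\qquad b_i=-e^{\ii\vartheta_i}(\beta_iu_i+\delta_iv_i),
\end{equation}
with real parameters satisfying $\beta_i\gamma_i-\alpha_i\delta_i=1$.
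\end{lemma}

\begin{proof}
Suppose the subspace contains a non-zero vector of one of the two planes. By orthogonality, its projection to that plane is the line spanned by this vector, so it is reducible. A non-reducible subspace is therefore the graph of a map $W:(v_i,u_i)\mapsto(a_i,-b_i)$ with $W^*JW=J$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Since $W^TJW=(\det W)J$, we get $\overline W=W/\det W$. Thus $W$ is a unimodular multiple of a real matrix of determinant one. The converse is immediate.
\end{proof}

Put $\rho_i(z)=\alpha_i+\gamma_iz$ and $g_i(z)=(\beta_i+\delta_iz)/\rho_i(z)$. This is \eqref{g}, with $h_i=\alpha_i/\gamma_i$ and $\sigma_i=\gamma_i^{-2}$ if $\gamma_i\ne0$, and with $h_i=\infty$ and $\sigma_i=\alpha_i^{-2}$ otherwise. The function $g_i$ determines \eqref{cond} up to the phase. We also need $r_i(z)=-\rho_i(-z)/\rho_i(z)$ and $\omega_i(z)=g_i(z)-g_i(-z)$. Explicitly,
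\begin{equation}\label{rom}
\begin{aligned}
r_i&=\frac{z-h_i}{z+h_i},& \omega_i&=\frac{2\sigma_iz}{z^2-h_i^2}&&\text{if } h_i\ne\infty,\\
r_i&=-1,& \omega_i&=-2\sigma_iz&&\text{if } h_i=\infty.
\end{aligned}
\end{equation}
Note that $\omega_ir_i=2z/\rho_i^2$, and that $\omega_i+\omega_k$ never vanishes identically.

\subsection{An exact formula for $\Tr R^2$}

If the $j$-th segment joins $q_i$ and $q_k$, we set
\[
\xi_j=r_ir_ke^{-2l_jz},\qquad D_j=z^{-1}e^{l_jz}\rho_i\rho_k(1-\xi_j).
\]
Let $K(z)$ be the $N\times N$ matrix with one $2\times2$ block for each segment, given by
\begin{equation}\label{K}
K_{ii}=g_i+\frac{\omega_i\xi_j}{1-\xi_j},\qquad
K_{ik}=e^{\ii(\vartheta_i-\vartheta_k)}\frac{2ze^{-l_jz}}{\rho_i\rho_k(1-\xi_j)},
\end{equation}
and symmetrically in $i$ and $k$. Then $K_{ik}K_{ki}=\omega_i\omega_k\xi_j/(1-\xi_j)^2$.

\begin{prop}\label{exact}
Put $P=\det(Q+K)$ and $\Theta=\Tr R_M^2-\sum_j\partial^2\ln D_j$. Then
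\begin{equation}\label{main}
\Tr R^2=\Theta-\partial^2\ln P.
\end{equation}
\end{prop}

\begin{proof}
Write \eqref{cond} as $A\Gamma_1=B\Gamma_2$. Let $Q_0(\lambda)$ and $\gamma(\lambda)$ be the Weyl function and the $\gamma$-field of the triple, at $\lambda=-z^2$. Let $R_0$ be the direct sum of $R_M$ and of the Neumann resolvents of the segments. Krein's formula reads $R-R_0=-\gamma(\lambda)(BQ_0-A)^{-1}B\gamma(\bar\lambda)^*$, and $Q_0'(\lambda)=\gamma(\bar\lambda)^*\gamma(\lambda)$; see \cite{BGP,PRY}. Hence $\Tr(R-R_0)=\partial\ln\det(BQ_0-A)$. Since $\partial R=-R^2$, we obtain
\[
\Tr R^2=\Tr R_M^2-\sum_j\partial^2\ln(z\sinh l_jz)-\partial^2\ln\det(BQ_0-A).
\]
The matrix $BQ_0-A$ sends $(a,v)$ to the defect in \eqref{cond} of the solution of the eigenvalue equation with $\Gamma_1=(a,v)$. For this solution $b=Qa$. On the $j$-th segment write it as $C_ie^{-zt}+C_ke^{-z(l_j-t)}$, and put $x_i=e^{\ii\vartheta_i}(\alpha_iu_i+\gamma_iv_i)$. Then
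\begin{gather*}
v_i=z(C_i-e^{-l_jz}C_k),\qquad x_i=e^{\ii\vartheta_i}\rho_i(C_i-r_ie^{-l_jz}C_k),\\
e^{\ii\vartheta_i}(\beta_iu_i+\delta_iv_i)=g_ix_i+2z\rho_i^{-1}e^{\ii\vartheta_i}e^{-l_jz}C_k=(Kx)_i.
\end{gather*}
So the defect is $(a-x,\,Qa+Kx)$. As a function of $(a,x)$ it has determinant $P$. The map $v\mapsto x$ has determinant $\mathrm{const}\cdot\prod_jD_j/(z\sinh l_jz)$, and \eqref{main} follows.
\end{proof}

\section{The resolvent expansion}

\subsection{Extended expansions}

\begin{definition}
An \emph{extended expansion} is a formal sum $\sum c_{T,s}(L)e^{-Tz}z^{-s}$ with rational $c_{T,s}$, where $s\in\QQ$, $T$ runs over a locally finite subset of $[0,\infty)$, and for each $C$ only finitely many terms have $T+s\le C$. A holomorphic function has this expansion if, for all $C$ and $b$, it differs from the sum of these terms by $O(|z|^{-C})$ as $z\to\infty$ in $\Omega_b$.
\end{definition}

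In $\Omega_b$ one has $e^{-Tz}z^{-s}=O(|z|^{-T-s})$. Hence extended expansions can be added and multiplied, and by Cauchy's estimates they can be differentiated. If only one term has the smallest $T+s$, and this term has $T=0$, the geometric series gives an expansion of the reciprocal.

The expansion of a function is unique. Indeed, on the curve $z=\ln k+\ii k$ one has $e^{-Tz}z^{-s}=k^{-T-s}\,\ii^{-s}e^{-\ii Tk}(1+o(1))$. In a non-zero expansion take the terms with the smallest $T+s$, and among them those of the largest degree in $L$. After division by powers of $k$ and $\ln k$ they give a non-zero trigonometric polynomial in $k$, and this does not tend to zero.

Let $\FF=\bigcup_\nu\CC((z^{-1/\nu}))$ be the field of formal Puiseux series. Let $u$ be a real tempered distribution on $\RR$ supported in $[0,\infty)$. We call $u$ \emph{tame} if the following holds. Near $0$ it is a function, smooth up to $0$ from the right. It is smooth outside a locally finite set. For every $T>0$ there is a \emph{symbol} $u_T\in\FF[L]$ such that
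\[
\langle u,\psi e^{-zt}\rangle\sim e^{-Tz}u_T(z),\qquad z=\ii k,\ k\to+\infty,
\]
whenever $\psi\in C_0^\infty$ equals $1$ near $T$ and has small support. We put $u_0=\sum_ju^{(j)}(0+)z^{-j-1}$. Since $u$ is real, it is smooth near $T>0$ if and only if $u_T=0$.

\begin{lemma}\label{laplace}
If $u$ is tame, its Laplace transform $\LL u$ has the extended expansion $\sum_Te^{-Tz}u_T$.
\end{lemma}

\begin{proof}
The distribution $u$ has a finite order $C_0$. So all its symbols have $s\ge-C_0$, and the part of $u$ supported in $t\ge T_0$ contributes $O(|z|^{C_0-T_0})$ in $\Omega_b$. The part near $0$ is treated by integration by parts.

It remains to consider $\psi u$ near some $T>0$. A partial sum of $e^{-Tz}u_T$ equals $\LL w$, where $w$ is supported in $[T,\infty)$ and for $t>T$ is a combination of powers and logarithms of $t-T$. The transform of $(1-\psi)w$ is $O(|z|^{-\infty})$. If the partial sum is long enough, the Fourier transform of $\psi(u-w)$ is $O(k^{-C})$ as $k\to+\infty$, and it is polynomially bounded on $\RR$. Choose $\psi_1\in C_0^\infty(0,\infty)$ equal to $1$ near $\operatorname{supp}\psi$. The Laplace transform of $\psi(u-w)$ at $\tau+\ii k$ is the convolution of this Fourier transform with that of $\psi_1e^{-\tau t}/2\pi$, whose Schwartz seminorms are $O(\tau^{-\infty})$. Hence it is $O(|z|^{-C})$ for $k>-b$ and $\tau\ge0$.
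\end{proof}

\subsection{The wave kernel for small times}

Let $E(t,x,y)$ be the kernel of $E(t)=\sin(t\sqrt\Delta)/\sqrt\Delta$. We use Hadamard's construction \cite{Had,Fr} in the following form. There is $\epsilon>0$, with $2\epsilon$ less than the injectivity radius, such that
\begin{equation}\label{had}
E(t,x,y)=U(t,x,y)\,\big(t^2-d(x,y)^2\big)_+^{-1/2},\qquad 0<t<2\epsilon.
\end{equation}
Here $U$ is real, smooth and even in $t$ on $\{|t|<2\epsilon,\ d<2\epsilon\}$, and $U(0,x,x)=1/2\pi$. For an analytic metric Hadamard's series converges and $U$ is analytic.

For $t>0$ put $e_x(t)=E(t,x,x)-\frac1{2\pi t}$ and $e_M=\int_Me_x\,dx$. These are smooth up to $t=0$, and we extend them by zero. For $x\ne y$ one has $G(x,y;z)=\LL E(\cdot,x,y)$, with $E$ restricted to $t\ge0$. The Euclidean kernel $\frac1{2\pi}(t^2-d^2)_+^{-1/2}$ has the transform $\frac1{2\pi}K_0(zd)$, where $K_0$ is the modified Bessel function. Subtracting it and letting $y\to x$, we get
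\begin{equation}\label{FL}
F(x;z)=\frac{\ln4-2\gamma-L}{4\pi}+\LL e_x,\qquad
\Tr R_M^2=-\int_M\partial F\,dx=\frac{\vol M}{4\pi z^2}-\partial\LL e_M.
\end{equation}
In the half-strip $|\Im z|<1$, $\Re z\to+\infty$, only small times matter. There, for any smooth metric, the off-diagonal entries of $Q$ are exponentially small, and \eqref{FL} gives the familiar expansions
\begin{equation}\label{heat}
Q_{ii}\sim f_i-\frac{L}{4\pi},\qquad \Tr R_M^2\sim\sum_{k\ge0}\frac{k!\,\ha_k}{4\pi z^{2k+2}}.
\end{equation}

\subsection{The Green function}

\begin{lemma}\label{green}
Let $x,y$ be gluing points on a surface $\Sigma$ of kind {\rm(a)} or {\rm(b)}. Then $E(\cdot,x,y)$ for $x\ne y$, and $e_x$ for $x=y$, are tame. Their singular times $T>0$ are lengths of geodesics from $x$ to $y$, and these lengths form a locally finite set. The symbols contain no logarithms and only powers $z^{-s}$ with $s\ge0$. If $x=y$ and $T>0$, the coefficients of all integer powers of $z$ are purely imaginary.
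\end{lemma}

\begin{proof}
In this proof $z=\ii k$ and $k\to+\infty$.

\emph{Step 1: an integral over broken geodesics.} Fix $T>0$ and an integer $p\ge2$ with $T/p<\epsilon$. For $t\in\RR^p$ let $\bar t$ be the mean of the $t_i$, and put
\[
S(t)=\sum_it_i+\sum_i(t_i-\bar t)^2,\qquad \chi(t)=\psi\Big(\sum_it_i\Big)\,\chi_0(t_1-\bar t,\dots,t_p-\bar t).
\]
Here $\psi$ and $\chi_0$ are real cutoffs equal to $1$ near $T$ and near $0$ respectively. Their supports are so small that $0<t_i<\epsilon$ and $\partial_{t_i}S=1+2(t_i-\bar t)\ge1/2$ on $\operatorname{supp}\chi$. We claim that for $\mu\ge0$, with a constant $C>0$,
\begin{multline}\label{scalar}
z^{\frac{p-1}2}\int_{\RR^p}e^{-zS}\chi\prod_i\cos(t_i\mu)\,dt\\
=C\int_\RR\psi(t)e^{-zt}\cos(t\mu)\,dt+O\big((k+\mu)^{-\infty}\big).
\end{multline}
Expand the cosines into exponentials. A term containing some $e^{-\ii t_i\mu}$ is negligible, by integration by parts in $t_i$, and so is the term with $e^{-\ii t\mu}$ on the right. The remaining integral on the left is a product. One factor is $\int\psi e^{-zt+\ii t\mu}dt=O\big((1+|k-\mu|)^{-\infty}\big)$. The other is a cut-off Gaussian integral over the hyperplane $\sum t_i=0$, equal to a positive multiple of $z^{-(p-1)/2}$ up to $O(k^{-\infty})$. This proves \eqref{scalar}.

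Substitute $\mu=\sqrt\Delta$ and take kernels at $(x,y)$. The error is $O(k^{-\infty})$ by the polynomial bounds on eigenvalues and eigenfunctions. On the left write $\cos(t_i\sqrt\Delta)=\partial_{t_i}E(t_i)$, integrate by parts once in each $t_i$, and insert \eqref{had}. Let $x_0=x$, $x_p=y$ and $d_i=d(x_{i-1},x_i)$. The substitution $t_i=(d_i^2+\zeta_i^2)^{1/2}$, $\zeta_i\in\RR$, turns $(t_i^2-d_i^2)_+^{-1/2}dt_i$ into $d\zeta_i/2t_i$. We obtain
\begin{multline}\label{osc}
\langle\partial_tE(\cdot,x,y),\psi e^{-zt}\rangle\\
=z^{\frac{3p-1}2}\int_{\Sigma^{p-1}\times\RR^p}e^{-z\Phi}\mathcal A\,dx_1\cdots dx_{p-1}\,d\zeta+O(k^{-\infty}),
\end{multline}
where $\Phi=S(t_1,\dots,t_p)$, and $\mathcal A$ is a polynomial in $1/z$ with real $C_0^\infty$ coefficients. The phase is smooth near $\operatorname{supp}\mathcal A$, and analytic in case (a).

\emph{Step 2: critical points.} Since $\partial_{t_i}S>0$, at a critical point $\zeta=0$, so $d_i=t_i>0$. The gradient in $x_i$ is a combination of two unit vectors with the positive coefficients $\partial_{t_i}S$ and $\partial_{t_{i+1}}S$. It vanishes exactly when there is no corner at $x_i$ and $t_i=t_{i+1}$. So the critical points are the geodesics from $x$ to $y$ divided into $p$ equal parts, and the critical value is the length.

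The Hessian splits into three blocks. The block in $\zeta$ is positive definite. On tangential displacements $\tau_i$ of the $x_i$, with $\tau_0=\tau_p=0$, it equals $2\sum(\tau_i-\tau_{i-1})^2$ and is positive definite too. On normal displacements it is the index form on broken normal Jacobi fields. By the Morse index theorem \cite[\S\S14--16]{Mil}, its index $\iota$ is the number of interior points conjugate to $x$. Its nullity is $1$ if the end points are conjugate, and $0$ otherwise.

Near a critical point we can therefore choose coordinates $(\theta,\eta)\in\RR\times\RR^{3p-3}$, analytic in case (a), such that the Hessian in $\eta$ is non-degenerate of index $\iota$. Apply stationary phase in $\eta$, with $\theta$ as a parameter. Modulo $O(k^{-\infty})$, the expression \eqref{osc} becomes $z$ times a finite sum of terms
\begin{equation}\label{one}
\ii^{\,\iota}\int_\RR e^{-z\varphi(\theta)}\mathcal B(\theta,z)\,d\theta,\qquad \mathcal B\sim\sum_{j\ge0}\mathcal B_j(\theta)z^{-j}.
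\end{equation}
The $\mathcal B_j$ are real, because the stationary phase expansion of $e^{-z\Phi}$ has real coefficients in powers of $1/z$, apart from one factor $\ii$ for each negative direction.

\emph{Step 3: isolated critical points.} In case (b) the critical points of $\varphi$ are non-degenerate, and in case (a) $\varphi$ is analytic. So near a critical point either $\varphi$ is constant, or $\varphi=\varphi(0)\pm\theta^\nu$ in a suitable coordinate, with $\nu\ge2$. By compactness only finitely many lengths lie near $T$. Away from the lengths, \eqref{osc} is $O(k^{-\infty})$ and $E$ is smooth. After shrinking $\operatorname{supp}\psi$ we may assume that $T$ is the only possible critical value. Then $\langle E,\psi e^{-zt}\rangle$ is asymptotic to the sum of the terms \eqref{one}.

If $\varphi=T\pm\theta^\nu$, a monomial $\theta^j$ in the Taylor series of the amplitude contributes a multiple of $e^{-Tz}z^{-(j+1)/\nu}$. This multiple is zero when $\nu$ divides $j+1$. Indeed, $\theta^je^{\mp z\theta^\nu}$ is then the $\theta$-derivative of $e^{\mp z\theta^\nu}$ times a polynomial in $\theta$ and $1/z$, and integration by parts leaves an integral without critical points. So an isolated critical point produces only non-integer powers of $z$.

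\emph{Step 4: constant phase.} If $\varphi$ is constant, \eqref{one} equals $\ii^{\,\iota}e^{-Tz}$ times a real series in $1/z$. It remains to show that $\iota$ is odd when $x=y$.

In this case there are infinitely many geodesic loops of length $T$ at $x$. By analyticity every unit speed geodesic from $x$ returns to $x$ at time $T$. Each of them then has a conjugate point at time $T$, so the universal cover of $\Sigma$ is compact. As $\Sigma$ is not a projective plane, it is a sphere, and we orient it.

Consider the self-map of the unit circle of $T_x\Sigma$ which sends the initial velocity of a loop to its final velocity. It never sends a vector to its opposite, since such a geodesic would retrace itself and have zero velocity at time $T/2$. (This observation is due to K.~Burns, see \cite{SZ}.) So the map has degree one. Its derivative is $J'(T)\ne0$, where $J$ is the scalar normal Jacobi field with $J(0)=0$ and $J'(0)=1$. Hence $J'(T)>0$. As $J(T)=0$ and all zeros of $J$ are simple, the number $\iota$ of zeros in $(0,T)$ is odd.
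\end{proof}

\begin{remark}
On the round projective plane the shortest loops have $\iota=0$, and the last assertion of the lemma fails. This is the only reason for excluding projective planes in (a).
\end{remark}

\subsection{The trace on an analytic surface}

A function on a globally subanalytic set is \emph{constructible} if it belongs to the algebra generated by the globally subanalytic functions and the logarithms of the positive ones. We need two facts.

First, if $f(x,y)$ is constructible on $Y\times\RR^k$ and integrable in $y$ for every $x\in Y$, then $\int f(x,y)\,dy$ is constructible on $Y$ \cite[Theorem 1.3]{CM}. This applies to integration over a compact analytic manifold, which we cut into finitely many subanalytic pieces, each relatively compact in a chart.

Second, by Puiseux's theorem, a constructible function on a compact interval is analytic outside a finite set. On each side of any point $T$ it is a polynomial in $\ln|t-T|$ whose coefficients are \emph{convergent} Puiseux series in $|t-T|$.

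\begin{lemma}\label{trace}
\begin{enumerate}
\item If $\Sigma$ is of kind {\rm(a)} or {\rm(b)}, then $e_\Sigma$ is tame, and its singular times $T>0$ are lengths of closed geodesics.
\item Let $M$ and $M'$ be finite unions of closed analytic surfaces. If $\Tr R_M^2$ and $\Tr R_{M'}^2$ have the same extended expansion, then $M$ and $M'$ are isospectral.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{DG}, the wave trace is smooth for $t>0$ away from the lengths of closed geodesics. If these geodesics are non-degenerate, their lengths form a locally finite set, and the symbols are series in integer powers of $z$. This settles case (b).

Let $\Sigma$ be analytic and connected, and let $\Pi$ be the projection onto the constants. Put $V(t)=\Delta^{-1}(1-\Pi)\cos(t\sqrt\Delta)$. Then
\begin{equation}\label{V}
V(t)=V(0)-\int_0^tE(\tau)\,d\tau+\frac{t^2}2\,\Pi.
\end{equation}
By \eqref{had}, the kernel of $\int_0^tE$ is constructible on $\{0\le t\le\epsilon,\ x\ne y\}$, and it is $O(1+|\ln d|)$. For fixed $t$ the kernel of $V(t)$ satisfies the elliptic equation
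\[
(\Delta_x+\Delta_y)V(t,x,y)=2\,\partial_tE(t,x,y)-2/\vol\Sigma.
\]
By analytic elliptic regularity, $V(0,x,y)$ is analytic for $d>0$, and $V(\epsilon,x,y)$ is analytic for $d<\epsilon$. Use the first fact on $\{d\ge\epsilon/2\}$, and the second one together with \eqref{V} on $\{0<d\le\epsilon/2\}$. It follows that $V(0,x,y)$ is constructible off the diagonal. By \eqref{V} again, $V(t,x,y)$, set equal to zero on the diagonal, is constructible on $[0,\epsilon]\times\Sigma^2$ and square integrable in $(x,y)$.

Let $p\ge2$, and write $\cos p\theta=\sum_{k\le p}\tau_k\cos^k\theta$. Summing over the non-zero eigenvalues of $\Delta$, define the continuous function $W_p(t)=\sum\lambda^{-p}\cos(t\sqrt\lambda)$. Then
\[
W_p(pt)=\sum_{k\le p}\tau_k\Tr\big(V(t)^kV(0)^{p-k}\big).
\]
Each trace is an absolutely convergent integral over $\Sigma^p$ of a product of constructible kernels. So $W_p$ is constructible on $[0,p\epsilon]$. For $t>0$, the distribution $e_\Sigma$ differs from $\pm W_p^{(2p-1)}$ by an analytic function. As $p$ is arbitrary, on every compact interval of $(0,\infty)$ it is a derivative, of some order, of a continuous constructible function. The functions $(t-T)_\pm^s\ln^j|t-T|$ have the symbols $\frac{d^j}{ds^j}\big[\Gamma(s+1)(\pm z)^{-s-1}\big]$, and a convergent expansion can be differentiated termwise. Hence $e_\Sigma$ is tame.

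For part 2 put $e=e_M-e_{M'}$. By \eqref{FL} and Lemma \ref{laplace}, the volumes agree and all symbols of $e$ vanish, including the one at $0$. So $e$ is smooth on $\RR$. Being analytic on $[0,\epsilon)$, it vanishes there. Suppose that $t_0=\inf\operatorname{supp}e$ is finite. Near $t_0$ we have $e=W^{(k)}$, where $W$ is continuous and constructible, and therefore also smooth. The convergent expansion of $W$ to the right of $t_0$ must then be its Taylor series. This series is a polynomial of degree less than $k$, because $e$ vanishes to the left of $t_0$. So $e$ vanishes near $t_0$, a contradiction. Hence $e=0$ and $\Tr R_M^2=\Tr R_{M'}^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

By \eqref{FL} and Lemmas \ref{laplace}, \ref{green} and \ref{trace}, the entries of $Q$ and the function $\Tr R_M^2$ have extended expansions. So do the entries of $K$ and the functions $\partial^2\ln D_j$, by expanding in powers of $\xi_j$. In view of \eqref{main}, it remains to expand $1/P$.

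Divide by $z$ those rows of $Q+K$ for which $h_i=\infty$. Then all terms of all entries have $s\ge0$. The terms with $T=s=0$ lie on the diagonal. They equal $-\sigma_i$ if $h_i=\infty$, and $\mathrm{const}-L/4\pi$ otherwise. So the expansion of $P$ has exactly one term with the smallest $T+s$, and this term has $T=0$. Hence $1/P$ has an extended expansion. The description of the numbers $T$ follows from Lemmas \ref{green} and \ref{trace}. On the real axis only the terms with $T=0$ survive, so they form \eqref{pry}.\qed

\section{Inverse spectral data}

In this section $P$, $\Theta$, $Q$ and $K$ denote the formal expansions, and a prime refers to a second hybrid manifold $X'$.

\subsection{The logarithm as an independent variable}

For a ring $\mathcal R$, let $\mathcal R^{\exp}$ be the ring of formal sums $\sum_Tw_Te^{-Tz}$ with $w_T\in\mathcal R$, where $T$ runs over a locally finite subset of $[0,\infty)$. If $X$ is regular, then $\Theta\in\FF[L]^{\exp}$ by Lemma \ref{trace}. By Lemma \ref{green} the matrix
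\[
\KK=Q+K+\frac{L}{4\pi}
\]
has entries in $\FF^{\exp}$, and $P=\det(\KK-L/4\pi)$ is its characteristic polynomial. By \eqref{heat}, the same statements hold for the expansions along the real axis when the metrics are merely smooth; then only $T=0$ occurs.

\begin{lemma}\label{sep}
In either setting, suppose that $\Tr R^2$ has the same expansion for $X$ and $X'$. Then $N=N'$, $\Theta=\Theta'$ and $P=P'$.
\end{lemma}

\begin{proof}
By \eqref{main}, $\Theta-\Theta'=\partial^2\ln P-\partial^2\ln P'$. After multiplication by $(PP')^2$ this is an identity in $\FF[L]^{\exp}$. We read it in the larger ring $\FF((1/L))^{\exp}$. There $P$ and $P'$ are invertible, because their leading coefficients in $L$ are non-zero constants. Write
\[
u=\ln\frac{P}{(-L/4\pi)^N}-\ln\frac{P'}{(-L/4\pi)^{N'}}=\sum_{k\ge1}u_kL^{-k},\qquad u_k\in\FF^{\exp}.
\]
Then $\Theta-\Theta'=\partial\Psi$, where $\Psi=(N-N')z^{-2}L^{-1}+\partial u$. The left side contains only non-negative powers of $L$, and the right side only negative ones. So both vanish.

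In $\FF^{\exp}$, if $\partial w=Cz^{-2}$ with $C\in\CC$, then $C=0$ and $w$ is constant. For the components with $T>0$ this follows by looking at the leading term. For $T=0$ it holds because $1/z$ has no primitive in $\FF$.

Consequently $\partial$ is injective on series in negative powers of $L$. Indeed, if $k\ge1$ and $\partial(w_kL^{-k}+w_{k+1}L^{-k-1}+\cdots)=0$, then $\partial w_k=0$ and $\partial w_{k+1}=kw_kz^{-2}$, whence $w_k=0$. Thus $\Psi=0$. Its coefficient of $L^{-1}$ gives $\partial u_1=(N'-N)z^{-2}$, so $N=N'$. Then $\partial u=0$, so $u=0$ and $P=P'$.
\end{proof}

\subsection{Boundary conditions: proof of Theorem \ref{th2}}

Put $y_i=f_i+g_i-L/4\pi$. Along the real axis, \eqref{K} and \eqref{heat} give $P=\prod_iy_i$ and
\begin{equation}\label{theta}
\Theta=\sum_{k\ge0}\frac{k!\,\ha_k}{4\pi z^{2k+2}}+\frac{\sum_jl_j}{4z^3}-\frac{n}{2z^4}-\sum_{h_i\ne\infty}\partial^2\ln(z+h_i).
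\end{equation}
So the listed data determine \eqref{pry}.

Conversely, by Lemma \ref{sep} the expansion determines $N$, $P$ and $\Theta$. The roots of $P\in\FF[L]$ give the multiset $\{f_i+g_i\}$. The series $f_i$ is even in $z$ and has a universal constant term. Hence the constant term of $f_i+g_i$ gives $\kappa_i$. Its odd part $\omega_i/2$ gives $|h_i|$ and $\sigma_i$, by \eqref{rom}.

The odd part of \eqref{theta} is
\[
\frac{\sum_jl_j}{4z^3}-\sum_{k\ \mathrm{odd}}\frac{k+2}{4z^{k+4}}\sum_{h_i\ne\infty}h_i^k.
\]
It gives the total length and the odd power sums of the finite $h_i$. Their number and their even power sums are already known, so the multiset $\{h_i\}$ is determined. Now \eqref{theta} yields all $\ha_k$, and $\ha_1=2\pi\chi(M)/3$. Each segment adds one open $1$-cell to $M$, so $\chi(X)=\chi(M)-n$. Finally, if the multiset $\{h_i\}$ contains no opposite non-zero pair, then $|h_i|$ determines $h_i$, hence $g_i$, and hence $f_i$.\qed

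\subsection{Lengths: proof of Theorem \ref{th3}}

Isospectral operators have the same function $\Tr R^2$. By Lemma \ref{sep}, the matrices $\KK$ and $\KK'$ have the same characteristic polynomial, so
\begin{equation}\label{tr12}
\Tr\KK=\Tr\KK',\qquad \Tr\KK^2=\Tr(\KK')^2.
\end{equation}
Fix $T>0$. In the coefficient of $e^{-Tz}$ in $\Tr\KK$, keep only the integer powers of $z$ and take the real parts of their coefficients. By Lemma \ref{green} this removes the contribution of $Q$. The contribution of $K$ is unchanged. Hence the rational function
\begin{equation}\label{Z}
Z_T=\sum_{j:\ T\in2l_j\NN}(\omega_i+\omega_k)\,(r_ir_k)^{T/2l_j}
\end{equation}
is the same for $X$ and $X'$. Here and below, $i$ and $k$ are the ends of the $j$-th segment.

\medskip
\emph{Part 1.} By Theorem \ref{th2}, all $h_i'$ are finite too. The coefficient of $1/z$ in $Z_T$ is $2\sum_{\nu\ge1}w(T/2\nu)$, where $w(l)$ is the sum of the $\sigma_i$ over the ends of all segments of length $l$. If $w\ne w'$, we get a contradiction at $T=2l$, with $l$ the smallest length for which they differ. So $w=w'$, and the support of $w$ is the set of lengths.

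\medskip
\emph{Part 2.} Under (A), the \emph{type} of a segment is the unordered pair $\{h_i,h_k\}$. Under (B), it consists of the two unordered pairs $\{h_i,h_k\}$ and $\{y_i,y_k\}$. Cancel the segments of $X$ against those of $X'$ with the same length and type, and suppose that some remain. Let $l$ be the smallest remaining length. For a type $\tau$, let $\mu(\tau)$ be the number of segments of length $l$ and type $\tau$ in $X$, minus the corresponding number in $X'$. We reach a contradiction by proving that $\mu=0$.

Write $r_\tau=r_ir_k$. Let $\nu_0$ be twice the product of the numerators, in lowest terms, of those ratios $l_j/l>1$ of remaining lengths which are rational. These numerators are at least $2$. So for $\nu\equiv1\pmod{\nu_0}$, the number $\nu l$ is not an integer multiple of any remaining length other than $l$.

\smallskip
\emph{Case} (A). By Theorem \ref{th2}, $\sigma_i$ is the same function of $|h_i|$ on $X$ and on $X'$. So we may write $\omega_i=\omega(h_i)$. By \eqref{rom}, the functions $\omega(h)$ with distinct $|h|$ are linearly independent. The cancelled segments contribute equally to $Z_T$ and $Z_T'$. Taking $T=2\nu l$, we get
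\[
\sum_{\tau=\{h,\tilde h\}}\mu(\tau)\big(\omega(h)+\omega(\tilde h)\big)r_\tau^\nu=0,\qquad \nu=1,\ 1+\nu_0,\ 1+2\nu_0,\dots
\]
By Vandermonde's determinant, the sum with $\nu=1$ vanishes separately on each class of types with the same $r_\tau^{\nu_0}$, that is, with the same $r_\tau$ up to sign. There are three kinds of classes.
\begin{itemize}
\item If $r_\tau$ has two poles, counted with multiplicity, they are $-h$ and $-\tilde h$. The class consists of one type, so $\mu(\tau)=0$.
\item If $r_\tau$ has one pole $-h$, the class consists of $\{h,0\}$ and $\{h,\infty\}$. The coefficients of $\omega(0)$ and $\omega(\infty)$ show that $\mu$ vanishes on both.
\item If $r_\tau=\pm1$, the class consists of the types $\{h,-h\}$ with $0<h<\infty$, and of $\{0,0\}$, $\{0,\infty\}$, $\{\infty,\infty\}$. Linear independence gives $\mu\{h,-h\}=0$ and
\begin{equation}\label{ND}
\mu\{0,\infty\}=2\mu\{0,0\}=2\mu\{\infty,\infty\}.
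\end{equation}
\end{itemize}
If no $h_i$ is infinite, we are done. Otherwise let $\sigma$ be the coupling at the ends with $h_i=\infty$, and compare the coefficients of $z^2e^{-2lz}$ in the second identity of \eqref{tr12}. The only positive power of $z$ in $\KK$ is $z$ itself, and it occurs only in entries of $K$ for which both indices have $h=\infty$. So $Q$ does not contribute, the cancelled segments contribute equally, and the longer ones contribute nothing. By \eqref{K}, a segment of length $l$ contributes $16\sigma^2$ if it has two such ends, and $-4\sigma^2$ if it has one. Hence $\mu\{0,\infty\}=4\mu\{\infty,\infty\}$. Together with \eqref{ND} this gives $\mu=0$.

\smallskip
\emph{Case} (B). Let $\Lambda$ be the $\QQ$-span of the lengths of the segments of $X$. Take a commensurability class of these lengths, and let $T$ be a common multiple of the numbers $4l_j$ in this class. Then all powers of $r_ir_k$ in \eqref{Z} equal $1+O(1/z)$. By \eqref{rom} the leading terms have the same sign, so $Z_T\ne0$. Thus the same class occurs in $X'$, and by symmetry $\Lambda=\Lambda'$.

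By non-resonance, a monomial of $\det(Q+K)$ which involves a term of $Q$ with $T>0$ has its total exponent $T$ outside $\Lambda$. Keeping only the exponents $T\in\Lambda$ in $P$ therefore amounts to replacing $Q$ by the diagonal matrix with entries $f_i-L/4\pi$. By \eqref{K} the result is
\[
\prod_jy_iy_k\,\frac{1-\xi_jY_j}{1-\xi_j},\qquad Y_j=\frac{(y_i-\omega_i)(y_k-\omega_k)}{y_iy_k}\in\FF(L).
\]
This product is the same for $X$ and $X'$. Each factor depends only on the length and the type of the segment, and we write $Y_\tau$ for $Y_j$. Divide by the term with $T=0$, take the logarithm, and compare the coefficients of $e^{-2\nu lz}$. We get
\[
\sum_\tau\mu(\tau)\big(r_\tau^\nu-(r_\tau Y_\tau)^\nu\big)=0,\qquad \nu=1,\ 1+\nu_0,\ 1+2\nu_0,\dots
\]
The odd part of $y_i-\omega_i$ is $-\omega_i/2$, which differs from the odd parts of $y_i$ and $y_k$. So the fraction $Y_\tau$ is reduced as a function of $L$, and the poles of $(r_\tau Y_\tau)^{\nu_0}$ determine $\{y_i,y_k\}$, hence $\{|h_i|,|h_k|\}$. Its value at $L=\infty$ determines $r_\tau$ up to sign, and then $\{h_i,h_k\}$. Thus the elements $(r_\tau Y_\tau)^{\nu_0}$ are pairwise distinct. They also differ from all $r_\tau^{\nu_0}$, which do not depend on $L$. Vandermonde's determinant gives $\mu=0$.

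\medskip
\emph{Part 3.} Up to a constant factor, $D_j$ depends only on $l_j$ and $\{h_i,h_k\}$. By part 2 and the equality $\Theta=\Theta'$, the functions $\Tr R_M^2$ and $\Tr R_{M'}^2$ have the same extended expansion. By Lemma \ref{trace}, $M$ and $M'$ are isospectral. The number of surfaces is the multiplicity of the eigenvalue $0$ of $\Delta$.\qed

\subsection{Volumes: proof of Theorem \ref{th4}}

Let $X_0$ consist of one surface $\Sigma$ and one segment with both ends on it. Here $\Sigma$ is a flat torus of volume $1$, or an orientable hyperbolic surface of genus $2$. Then $\pi_1(X_0)=\pi_1(\Sigma)*\mathbb Z$. Define a homomorphism from this group to $GL_3(\mathbb F_2)$ as follows. Send the generator of $\mathbb Z$ to an element of order $7$. Send $\pi_1(\Sigma)$ onto the group $\mathcal V\cong(\mathbb Z/2)^2$ of the maps $x\mapsto x+x_3a$ with $a\in\mathbb F_2^2\times\{0\}$.

The actions on the non-zero vectors and on the non-zero covectors define seven-sheeted coverings $X$ and $X'$ of $X_0$. We lift the metric and the boundary conditions to them. Both are connected, since an element of order $7$ acts transitively. Their surfaces correspond to the orbits of $\mathcal V$, and each covers $\Sigma$ with degree equal to the size of the orbit. These sizes are $1,1,1,4$ for vectors and $1,2,2,2$ for covectors. This gives the stated volumes and genera.

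A matrix fixes as many vectors as covectors. So the two permutation representations have the same character, and they are intertwined by a unitary $7\times7$ matrix. Functions on $X$ and $X'$ are the sections of the associated flat bundles over $X_0$, so this matrix defines a unitary map $L^2(X)\to L^2(X')$. Locally it forms constant linear combinations of the restrictions of a function to the seven sheets. Hence it commutes with the differential expressions and preserves \eqref{cond}, and so does its inverse. The two operators are therefore unitarily equivalent.\qed

\end{document}
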